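\documentclass{article}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{lemma}{Lemma}

\newcommand{\argmin}{\mathop{\mathrm{argmin}}}
\def\col{\mathrm{col}}
\def\nul{\mathrm{null}}
\def\rank{\mathrm{rank}}
\def\sign{\mathrm{sign}}
\def\hbeta{\hat{\beta}}
\def\T{^T}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}

\title{Lasso Uniqueness by Counting Active Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lasso has exactly one solution when the columns of the predictor matrix
are in general position, and hence with probability one when the predictors
are continuously distributed, however many there are. We give a simpler proof
of this theorem. General position forces every solution to have linearly
independent active columns, so no two solutions share an active set. The
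solution set is then finite and convex, and has at most one point. This
argument uses no subgradients, no KKT conditions and no equicorrelation set.
It treats all strictly convex losses at once, differentiable or not.

The same idea gives a direct proof of a converse, valid for almost every
response, that was originally deduced from the LARS path algorithm.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $y \in \R^n$ be a response, $X \in \R^{n\times p}$ a predictor matrix, and
$\lambda>0$ a tuning parameter. The lasso \citep{lasso,bp} is the problem
\begin{equation}
\label{eq:lasso}
\hbeta \in \argmin_{\beta \in \R^p} \,
\frac{1}{2}\|y-X\beta\|_2^2 + \lambda\|\beta\|_1.
\end{equation}
It is the case $f(u)=\frac{1}{2}\|y-u\|_2^2$ of
\begin{equation}
\label{eq:gen}
\hbeta \in \argmin_{\beta \in \R^p} \, F(\beta),
\qquad F(\beta) = f(X\beta) + \lambda\|\beta\|_1,
\end{equation}
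where $f:\R^n\to\R$ is strictly convex. If $\rank(X)=p$, then $F$ is strictly
convex and cannot have two minimizers. This reasoning is unavailable when
$p>n$, yet uniqueness usually survives. The main theorem of
\citet[Lemmas 3--5]{tib} makes this precise.\footnote{Lemma numbers for that
paper refer to its arXiv version of June 2012.}
\begin{itemize}
\item If the columns of $X$ are in general position, then for all $y$ and
$\lambda>0$ the lasso solution is unique, has at most $\min\{n,p\}$ nonzero
components, and is given by the formula \eqref{eq:sol} below.
\item If $X$ has a density on $\R^{np}$, then this holds with probability one.
\item The uniqueness and the sparsity bound extend to \eqref{eq:gen}, for every
differentiable, strictly convex $f$.
\end{itemize}
We prove all three statements, and drop differentiability from the third. In
the third, uniqueness has to mean ``at most one solution'', because
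\eqref{eq:gen} can be unbounded below (Appendix \ref{app:exist}). We obtain
existence in every case in which it is true.

The idea is already visible for $n=1$ and $X=(1,2)$. Suppose that both
components of $\beta$ are nonzero. A short step along the null vector
$(-2,1)\T$ preserves the fit and changes the $\ell_1$ norm at one of the rates
$\pm1,\pm3$. None of these is zero, so a step forwards or backwards lowers $F$.
Thus every solution lies on a coordinate axis. On each axis $F$ is strictly
convex, so there are at most two solutions, and a convex set cannot have
exactly two points.

The standard proof, that of \citet{tib}, has four steps. It shows that all
solutions have the same fit. It deduces from the KKT conditions that they have
the same subgradient. It uses this subgradient to define one set of variables,
the equicorrelation set, that supports all solutions. Finally, it shows from
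general position that the corresponding columns are independent. A condensed
version appears in \citet[Proposition 3.9]{bz}. We keep the linear algebra of
the last step, but we never look for a set that supports all solutions. The
first three steps are replaced by the short step of the example and a count.

Other approaches are known. \citet{rosset} give an earlier uniqueness result
for convex losses, and \citet{donoho} and \citet{dossal} treat the noiseless
problem. \citet{cd} use linear programming bases under a different genericity
condition. \citet{es} and \citet{st} characterize uniqueness for all $y$ by the
way that the row space of $X$ meets the faces of a polytope, and \citet{at}
study the generalized lasso. We credit the ideas that we borrow next to the
lemmas that use them.

Section \ref{sec:unique} contains the whole proof, and relies on no result from
these papers. Section \ref{sec:converse} proves the converse, and Section
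\ref{sec:discuss} sums up. The appendix gives two examples that explain where
we depart from the original treatment.

We write $X_i$ for the $i$th column of $X$, and $X_S$ for the submatrix of
columns indexed by $S \subseteq \{1,\ldots,p\}$. Likewise $\beta_S$ and
$\beta_{-S}$ hold the components of $\beta$ inside and outside $S$. Null and
column spaces are denoted by $\nul(\cdot)$ and $\col(\cdot)$. The active set of
$\beta$ is $\{i:\beta_i\neq0\}$, and its fit is $X\beta$. For $S=\emptyset$,
both $\nul(X_S)$ and $\col(X_S)$ are $\{0\}$.

\section{Why is the lasso solution unique?}
\label{sec:unique}

\subsection{A basic fact about general position}

Following \citet{tib}, the columns of $X$ are in {\it general position} if no
$\pm X_i$ lies in the affine span of $n$ or fewer of the other columns, each
taken with an arbitrary sign. Equivalently, any $n+1$ or fewer signed columns
$\sigma_iX_i$, with distinct indices and $\sigma_i\in\{-1,1\}$, are affinely
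independent.

\begin{lemma}
\label{lem:gp}
Let the columns of $X$ be in general position, let $S\subseteq\{1,\ldots,p\}$,
and let $\sigma\in\{-1,1\}^{S}$. If $\sigma\T v=0$ for all $v\in\nul(X_S)$,
then $\nul(X_S)=\{0\}$.
\end{lemma}

\begin{proof}
Suppose that $\nul(X_S)\neq\{0\}$. Since any $n+1$ vectors in $\R^n$ are
linearly dependent, some nonzero $v\in\nul(X_S)$ has at most $n+1$ nonzero
components. With $a_i=\sigma_iv_i$, we have $\sum_i a_i(\sigma_iX_i)=0$ and
$\sum_i a_i=0$. This is an affine dependence among at most $n+1$ signed
columns, a contradiction.
\end{proof}

This is the affine dependence argument of \citet[Section 2.2]{tib}, stated for
an arbitrary set $S$.

\subsection{Strictly convex loss functions}

The next lemma is the core of the theorem.

\begin{lemma}
\label{lem:main}
Let the columns of $X$ be in general position, let $f$ be strictly convex, and
let $\lambda>0$. Then \eqref{eq:gen} has at most one solution. Its active
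columns are linearly independent, so it has at most $\min\{n,p\}$ nonzero
components.
\end{lemma}

\begin{proof}
Let $\hbeta$ be any solution, with active set $\cA$ and signs
$\sigma=\sign(\hbeta_\cA)$. Take $v\in\nul(X_\cA)$, extended by zeros outside
$\cA$. For small $|t|$, adding $tv$ to $\hbeta$ changes neither the fit nor the
signs, so
\begin{equation}
\label{eq:step}
F(\hbeta+tv) = F(\hbeta) + t\lambda\,\sigma\T v.
\end{equation}
As $t$ can have either sign, $\sigma\T v=0$. Lemma \ref{lem:gp} now gives
$\nul(X_\cA)=\{0\}$.

Hence $F$ is strictly convex on the vectors supported in $\cA$, and $\hbeta$ is
the only solution with active set $\cA$. There are finitely many possible
active sets, so there are finitely many solutions. The solutions form a convex
set, and a finite convex set has at most one point.
\end{proof}

Moving along a null vector of the active columns is a familiar device from
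linear programming. \citet{rosset}, the closest earlier work in spirit, use it
to produce one sparse solution; see also \citet[Lemma 14]{tib}. That two
solutions must differ by a null vector orthogonal to a sign vector is used by
\citet{cd} and \citet{dl}. Here \eqref{eq:step} is applied to each solution
separately, which is what makes the count possible.

\medskip
\noindent
{\it Remark (existence).} Being finite and convex, $F$ is continuous, so a
solution exists if $F(\beta)\to\infty$ as $\|\beta\|_1\to\infty$. This holds
whenever $f$ is bounded below. It therefore holds for squared error loss, for
logistic loss with $y_i\in[0,1]$, and for Poisson loss with $y_i\geq0$. No case
is missed by this growth condition, since a convex function on $\R^p$ with
exactly one minimizer always tends to infinity.

\subsection{The formula for squared error loss}

The equicorrelation set is needed only to write the lasso solution down. For a
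solution $\hbeta$ of \eqref{eq:lasso}, put
\begin{equation*}
r=y-X\hbeta, \qquad
\cE=\{i : |X_i\T r|=\lambda\}, \qquad
s=\sign(X_\cE\T r),
\end{equation*}
so that $X_\cE\T r=\lambda s$. If $\hbeta_i\neq0$, then the $i$th partial
derivative of $F$ exists at $\hbeta$ and must vanish. Thus the active set $\cA$
satisfies
\begin{equation}
\label{eq:partial}
X_\cA\T r=\lambda\,\sign(\hbeta_\cA),
\quad\text{and so}\quad \cA\subseteq\cE.
\end{equation}

\begin{lemma}
\label{lem:formula}
Let the columns of $X$ be in general position. For all $y$ and $\lambda>0$,
problem \eqref{eq:lasso} has exactly one solution, and
\begin{equation}
\label{eq:sol}
\hbeta_{-\cE}=0, \qquad
\hbeta_\cE=(X_\cE\T X_\cE)^{-1}(X_\cE\T y-\lambda s).
\end{equation}
\end{lemma}

\begin{proof}
Existence and uniqueness come from Lemma \ref{lem:main} and the remark after
it, and $\hbeta_{-\cE}=0$ by \eqref{eq:partial}. Every $v\in\nul(X_\cE)$
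satisfies $\lambda s\T v=r\T X_\cE v=0$, so $\nul(X_\cE)=\{0\}$ by Lemma
\ref{lem:gp}. Now solve $X_\cE\T(y-X_\cE\hbeta_\cE)=\lambda s$ for
$\hbeta_\cE$.
\end{proof}

\subsection{Continuously distributed predictors}

The last step is the usual one, as in \citet{tib}. If general position fails,
then some column $X_i$ lies in the affine span of at most $n$ other signed
columns. For fixed values of the other columns, this confines $X_i$ to finitely
many affine subspaces of dimension at most $n-1$, which form a null set in
$\R^n$. By Fubini's theorem and a union over $i$, the matrices whose columns
are not in general position form a null set in $\R^{np}$. This set does not
depend on $y$, $f$ or $\lambda$, which completes the proof of the theorem.

\begin{lemma}
\label{lem:random}
Let the distribution of $X$ be absolutely continuous with respect to Lebesgue
measure on $\R^{np}$. With probability one, the conclusions of Lemmas
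\ref{lem:main} and \ref{lem:formula} hold simultaneously for all strictly
convex $f$, all $y$, and all $\lambda>0$.
\end{lemma}

\section{A related property: the converse (almost everywhere)}
\label{sec:converse}

Now let $X$ be arbitrary. All solutions of \eqref{eq:lasso} have the same fit,
since otherwise the midpoint of two of them would have a smaller criterion
value. They therefore share $\cE$, and \eqref{eq:partial} shows that
$\nul(X_\cE)=\{0\}$ implies uniqueness \citep[Lemma 2]{tib}. The converse is
Lemma 16 of that paper, where it is derived from a property of the LARS
solution that can fail (Appendix \ref{app:lars}). The converse itself is true,
and follows directly from \eqref{eq:step}.

\begin{lemma}
\label{lem:converse}
Fix $X$ and $\lambda>0$. For all $y$ outside a finite union of hyperplanes,
uniqueness of the lasso solution implies $\nul(X_\cE)=\{0\}$.
\end{lemma}

\begin{proof}
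Let $\hbeta$ be the unique solution, with active set $\cA$ and signs
$\sigma=\sign(\hbeta_\cA)$. The identity \eqref{eq:step} does not require
general position, and it shows that a nonzero $v\in\nul(X_\cA)$ would give a
second point with no larger criterion value. So $\nul(X_\cA)=\{0\}$, and we are
done if $\cE=\cA$. Suppose instead that $i\in\cE\setminus\cA$.

We claim that $X_i\notin\col(X_\cA)$. Otherwise write $s_iX_i=X_\cA c$. Taking
inner products with $r$ and using \eqref{eq:partial} gives $\sigma\T c=1$. For
small $t>0$, replace $\hbeta_\cA$ by $\hbeta_\cA-tc$ and $\hbeta_i=0$ by
$ts_i$. The fit is unchanged, and the $\ell_1$ norm changes by
$t(1-\sigma\T c)=0$. This contradicts uniqueness.

Let $P$ be the orthogonal projection onto $\col(X_\cA)$. Solving
\eqref{eq:partial} for $\hbeta_\cA$ gives
$r=(I-P)y+\lambda X_\cA(X_\cA\T X_\cA)^{-1}\sigma$, so the equation
$X_i\T r=\lambda s_i$ reads
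\begin{equation*}
\big((I-P)X_i\big)\T y
= \lambda s_i-\lambda X_i\T X_\cA(X_\cA\T X_\cA)^{-1}\sigma.
\end{equation*}
By the claim, $(I-P)X_i\neq0$. Hence $y$ lies on a hyperplane determined by
$(\cA,\sigma,i,s_i)$, and there are finitely many of these.
\end{proof}

Discarding finitely many hyperplanes in this way is standard in work on degrees
of freedom \citep{zht,bz}. For an exact test of uniqueness at a single $y$, see
\citet{zyc}.

\section{Discussion}
\label{sec:discuss}

Under general position, uniqueness for $p>n$ reduces to the classical full rank
case. Each solution lies in one of finitely many coordinate subspaces on which
$X$ is injective, and convexity does the rest. Because the loss is constant
along the step in \eqref{eq:step}, it is never differentiated, and no separate
argument is needed for general losses.

Apart from the removal of differentiability, the statements in Section
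\ref{sec:unique} are those of \citet{tib}. So are the ideas behind Lemma
\ref{lem:gp} and the measure zero argument. Our contribution is the proof of
Lemma \ref{lem:main}, which we have not seen in this form, together with a
proof of Lemma \ref{lem:converse} that needs no path algorithm.

\appendix
\section{Appendix}

\subsection{A strictly convex loss with no solution}
\label{app:exist}

Lemma 5 of \citet{tib} asserts existence as well as uniqueness for every
differentiable, strictly convex $f$. Take $n=p=1$, $\lambda=1$,
$f(u)=e^u+u$, and $X$ uniform on $[2,3]$. For $\beta<0$ we have
$F(\beta)\leq 1+(X-1)\beta$, which tends to $-\infty$ as $\beta\to-\infty$. So
there is no solution, and some condition such as the one after Lemma
\ref{lem:main} is needed.

\subsection{The pseudoinverse formula need not give a solution}
\label{app:lars}

The original proof of Lemma \ref{lem:converse} rests on Lemma 8 of \citet{tib}.
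That lemma states that, for any $X$, the vector supported in $\cE$ with
components $(X_\cE)^+\big(y-(X_\cE\T)^+\lambda s\big)$ is a lasso solution,
where $^+$ denotes the Moore--Penrose pseudoinverse. Take
\begin{equation*}
X=\begin{pmatrix} 1 & 0 & 1/2 \\ 0 & 1 & 1/2 \end{pmatrix}, \qquad
y=\begin{pmatrix} 1+a \\ 1+b \end{pmatrix}, \qquad
\lambda=1, \qquad a>5b>0.
\end{equation*}
The vector $(a,b,0)\T$ has residual $r=(1,1)\T$ and $X\T r=(1,1,1)\T$, so it
satisfies the KKT conditions and is a solution. Thus $\cE=\{1,2,3\}$,
$s=(1,1,1)\T$, and $(X\T)^+s=r$. The formula returns
\begin{equation*}
X^+(a,b)\T=\tfrac{1}{6}\,(5a-b,\;5b-a,\;2a+2b)\T.
\end{equation*}
This vector has the same fit as $(a,b,0)\T$. Its components sum to $a+b$ and
the second is negative, so its $\ell_1$ norm exceeds $a+b$. It is therefore not
a solution, for an open set of responses $y$. In this example the second and
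third variables join the equicorrelation set together. \citet{bckm} have
pointed out that the analysis of the extended LARS algorithm implicitly
excludes such ties.

\begin{thebibliography}{99}

\bibitem[Ali and Tibshirani(2019)]{at}
Ali, A. and Tibshirani, R. J. (2019). The generalized lasso problem and
uniqueness. {\it Electronic Journal of Statistics} 13, 2307--2347.

\bibitem[Bellec and Zhang(2018)]{bz}
Bellec, P. C. and Zhang, C.-H. (2018). Second order Stein: SURE for SURE and
other applications in high-dimensional inference. arXiv:1811.04121.

\bibitem[Bringmann et~al.(2016)]{bckm}
Bringmann, B., Cremers, D., Krahmer, F. and M\"oller, M. (2016). The homotopy
method revisited: computing solution paths of $\ell_1$-regularized problems.
arXiv:1605.00071.

\bibitem[Chen et~al.(1998)]{bp}
Chen, S., Donoho, D. L. and Saunders, M. (1998). Atomic decomposition by basis
pursuit. {\it SIAM Journal on Scientific Computing} 20, 33--61.

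\bibitem[Chr\'etien and Darses(2011)]{cd}
Chr\'etien, S. and Darses, S. (2011). On the generic uniform uniqueness of the
LASSO estimator. arXiv:1105.1430.

\bibitem[Dicker and Lin(2012)]{dl}
Dicker, L. and Lin, X. (2012). Parallelism, uniqueness, and large-sample
asymptotics for the Dantzig selector. arXiv:1203.4576.

\bibitem[Donoho(2006)]{donoho}
Donoho, D. L. (2006). For most large underdetermined systems of linear
equations the minimal $\ell_1$-norm solution is also the sparsest solution.
{\it Communications on Pure and Applied Mathematics} 59, 797--829.

\bibitem[Dossal(2012)]{dossal}
Dossal, C. (2012). A necessary and sufficient condition for exact sparse
recovery by $\ell_1$ minimization. {\it Comptes Rendus Math\'ematique} 350,
117--120.

\bibitem[Ewald and Schneider(2020)]{es}
Ewald, K. and Schneider, U. (2020). On the distribution, model selection
properties and uniqueness of the Lasso estimator in low and high dimensions.
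{\it Electronic Journal of Statistics} 14, 944--969.

\bibitem[Rosset et~al.(2004)]{rosset}
Rosset, S., Zhu, J. and Hastie, T. (2004). Boosting as a regularized path to a
maximum margin classifier. {\it Journal of Machine Learning Research} 5,
941--973.

\bibitem[Schneider and Tardivel(2020)]{st}
Schneider, U. and Tardivel, P. (2020). The geometry of uniqueness, sparsity and
clustering in penalized estimation. arXiv:2004.09106.

\bibitem[Tibshirani(1996)]{lasso}
Tibshirani, R. (1996). Regression shrinkage and selection via the lasso.
{\it Journal of the Royal Statistical Society, Series B} 58, 267--288.

\bibitem[Tibshirani(2013)]{tib}
Tibshirani, R. J. (2013). The lasso problem and uniqueness. {\it Electronic
Journal of Statistics} 7, 1456--1490. arXiv:1206.0313.

\bibitem[Zhang et~al.(2015)]{zyc}
Zhang, H., Yin, W. and Cheng, L. (2015). Necessary and sufficient conditions of
solution uniqueness in 1-norm minimization. {\it Journal of Optimization Theory
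and Applications} 164, 109--122.

\bibitem[Zou et~al.(2007)]{zht}
Zou, H., Hastie, T. and Tibshirani, R. (2007). On the ``degrees of freedom'' of
the lasso. {\it Annals of Statistics} 35, 2173--2192.

\end{thebibliography}

\end{document}
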